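\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Symmetric Spectral Representations]{Symmetric Spectral Representations by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

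\begin{document}
\begin{abstract}
A theorem of Hanselka says that a polynomial $f\in\R[x,t]$ which is monic in $t$ and has only real roots for each real value of $x$ is the characteristic polynomial of a symmetric matrix over $\R[x]$. We give a short proof that uses no algebraic geometry. After passing from the line to the circle, we conjugate the diagonal matrix of roots by an orthogonal matrix function, which is read off from a single orthogonal complement in $L^2$. The theorem over any real closed field follows, and so does the real symmetric Helton-Vinnikov Theorem.
\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a real closed field, for instance the field $\R$ of real numbers. In the terminology of \cite{Han17}, a polynomial $f\in R[x,t]$ is \emph{real rooted} if it is monic in $t$ and $f(a,t)$ splits over $R$ for each $a\in R$. A \emph{spectral representation} of $f$ is a square matrix with characteristic polynomial $f$. Our purpose is to give a short and elementary proof of the following result of \cite{Han17}.

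\begin{mthm}[Hanselka]\label{thm:main}
If $f\in R[x,t]$ is real rooted and of degree $n$ in $t$, then $f=\det(tI_n-M)$ for some symmetric $n\times n$ matrix $M$ with entries in $R[x]$.
\end{mthm}

\subsection*{Symmetric Spectral Representations and Ideal Classes}

Hanselka proved Theorem~\ref{thm:main} in \cite{Han14} by approximating the curve $f=0$ with smooth ones, and in \cite{Han17} by working on its normalization. The latter proof follows an idea of Bender: one looks for a fractional ideal on which a scaled trace form is both unimodular and positive definite. Three ingredients are needed. The projection of the curve to the $x$-axis has no real ramification \cite[Corollary~3.5]{Han17}. The class group of a smooth complex affine curve is divisible \cite[Theorem~4.1]{Han17}. Finally, unimodular symmetric forms over $R[x]$ can be diagonalized, by a theorem of Harder and Djokovi\'c \cite[Theorem~1.2]{Han17}.

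The proof below needs none of these, and no curves, ideals or valuations occur in it. Its tools are partial fractions, the continuity of roots, Fourier coefficients and orthogonal complements in a Hilbert space. Tarski's Transfer Principle enters only to pass from $\R$ to other real closed fields.

\subsection*{Application to Hyperbolic Forms}

A form $F\in R[x_1,x_2,x_3]$ is \emph{hyperbolic} with respect to $e\in R^3$ if $F(e)>0$ and $F(te-a)$ splits over $R$ for each $a\in R^3$. As Hanselka observed, Theorem~\ref{thm:main} contains the solution of the Lax conjecture \cite{HV07,LPR05}.

\begin{mthm}[Helton-Vinnikov]\label{thm:hv}
A ternary form of degree $n\geq1$ that is hyperbolic with respect to $e$ is the determinant of a symmetric $n\times n$ matrix of linear forms over $R$ which is positive definite at $e$.
\end{mthm}

Helton and Vinnikov used theta functions. Leykin and Plaumann \cite[Section~1]{LP17} sketched a deformation argument, which rests on counting complex symmetric representations by means of theta characteristics. Elementary proofs are known for the weaker statement with complex Hermitian matrices. Plaumann and Vinzant \cite{PV13} adapt a construction of Dixon, while Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW16} use the matrix Fej\'er-Riesz Theorem. For recent accounts see \cite[Section~1.1]{KN26} and \cite[Section~1.2]{SS26}; the latter still describes the Hermitian version as apparently much easier.

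In method, \cite{GKVW16} is the closest predecessor of this paper. We shall see that the real symmetric case costs only one extra scaling factor.

\subsection*{Sketch of the Proof}

Let $R=\R$. A change of variables replaces the real line by the unit circle $\T$, with coordinate $z$, and polynomials by trigonometric polynomials. A perturbation makes the roots $\la_1,\dots,\la_n$ distinct at each point of $\T$. The matrix $\La=\diag(\la_1,\dots,\la_n)$ is symmetric and has the right characteristic polynomial. We look for an orthogonal matrix function $U$ such that $U^\top\La U$ has a finite Fourier series.

\medskip
(1)\quad For large $d$ the functions $\mu_i=z^d\la_i$ are the roots of a monic polynomial $p$ over $\C[z]$. Divide the $i$-th row of their Vandermonde matrix by a square root of $\de_i=\frac{\partial p}{\partial t}(\mu_i)$ and call the result $G$. By an identity of Euler, $G^\top G$ is an invertible matrix over $\C[z]$.

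\medskip
(2)\quad Let $V=GH^2$, where $H^2$ is the Hardy space of $\C^n$-valued functions. By (1), the orthogonal complement of $zV$ in $L^2$ is the complex conjugate $\overline V$. So the $n$-dimensional complement of $zV$ in $V$ is $V\cap\overline V$ and has a \emph{real} orthonormal basis. This basis forms the columns of $U$.

\medskip
(3)\quad The space $V$ is stable under $z$ and $z^d\La$. Orthogonality to $zV$ therefore says that $U^\top U$ is constant and that $U^\top\La U$ has degree at most $d$.

\begin{rem}
The individual devices are classical. Passing from a shift invariant space $V$ to the complement of $zV$ in $V$ is Halmos' method of wandering subspaces \cite{Hal61}. The condition $(zV)^\perp=\overline V$ describes orthogonal loops in the Grassmannian model of Pressley and Segal \cite[Chapter~8]{PS86}, and Section~\ref{sec:complements} is an adaptation of that argument. Euler's identity also appears in \cite[Remark~2.2]{Han17}. The perturbation is due to Nuij \cite{Nui68}, and limit arguments like ours occur in \cite{PV13,GKVW16}. We prove what we need of all of these.

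What is new, to the best of our knowledge, is the choice of $G$ and its use for Theorem~\ref{thm:main}. Where \cite{Han17} needs a square root of an ideal class, we take square roots of the numbers $\de_i(z)$. They only have to depend measurably on $z$, so there is no obstruction. In return we give up the purely algebraic character of Hanselka's proof and its description of all representations of a smooth curve.
\end{rem}

\subsection*{Reader's Guide}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:vandermonde} carries out step (1), and Section~\ref{sec:complements} steps (2) and (3). They are combined on the circle in Section~\ref{sec:circle}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}. Theorem~\ref{thm:hv} is deduced in Section~\ref{sec:degree}. Section~\ref{sec:hermitian} makes the comparison with the Hermitian case and is not needed for the proofs.

\section{Preliminaries}\label{sec:prelim}

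Throughout, $\R$ and $\C$ are the usual real and complex numbers, $\ii$ is the imaginary unit and $n\geq1$. We write $\Mat_nA$, $\Sym_nA$ and $\GL_nA$ for the sets of all, of symmetric and of invertible $n\times n$ matrices over $A$. If a symmetric matrix $M=(m_{ij})$ has characteristic polynomial $t^n+a_1t^{n-1}+\dots+a_n$, then
\begin{equation}\label{eq:trace}
	\sum_{i,j}m_{ij}^2=\Tr(M^2)=a_1^2-2a_2,
\end{equation}
where $a_2=0$ if $n=1$.

\subsection*{Notions from Fourier analysis}
Let $\T\subseteq\C$ be the unit circle and $z$ its coordinate function. Integrals are taken over $\T$ with respect to arc length, normalized to total mass one.
\begin{enumerate}
	\item[(a)] $\cT_d$ is the space of \emph{real valued} functions on $\T$ of the form $\sum_{|k|\leq d}c_kz^k$ with $c_k\in\C$. Its real dimension is $2d+1$.
	\item[(b)] A real valued integrable function $\ph$ with $\int z^k\ph=0$ for all $k>d$ agrees almost everywhere with an element of $\cT_d$. Indeed, conjugation gives the same vanishing for $k<-d$, and an integrable function is determined by its Fourier coefficients.
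	\item[(c)] $L^2$ is the Hilbert space of square integrable functions $\T\to\C^n$, written as columns, with $\langle u,v\rangle=\int\overline v^\top u$. Bounded measurable matrix functions act on it as bounded operators.
	\item[(d)] $H^2\subseteq L^2$ is the closed subspace of functions with Fourier series $\sum_{k\geq0}c_kz^k$, $c_k\in\C^n$. It is stable under $\Mat_n\C[z]$, and $zH^2$ has codimension $n$ in it. Comparing Fourier coefficients, we have for $w\in L^2$
	\begin{equation}\label{eq:hardy}
		w\in zH^2\iff\int h^\top w=0\ \text{ for all }h\in H^2.
	\end{equation}
\end{enumerate}

\section{Scaled Vandermonde Matrices}\label{sec:vandermonde}

A Vandermonde matrix intertwines a diagonal matrix with a companion matrix, and it continues to do so after its rows are scaled. We choose the scaling that makes $G^\top G$ unimodular.

\begin{lem}\label{lem:vandermonde}
Let $p\in\C[z,t]$ be monic in $t$. Suppose that $p=\prod_{i=1}^n(t-\mu_i)$ on $\T$, where the functions $\mu_i\colon\T\to\C$ are continuous and pairwise distinct at each point. Then there are a bounded measurable $G\colon\T\to\Mat_n\C$ and $C\in\Mat_n\C[z]$ with
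\[
	G^\top G\in\GL_n\C[z]\qquad\text{and}\qquad\diag(\mu_1,\dots,\mu_n)\,G=GC.
\]
\end{lem}
\begin{proof}
The function $\de_i:=\prod_{j\neq i}(\mu_i-\mu_j)$ is continuous and has no zeros. So $1/\de_i$ has a bounded measurable square root $s_i$, for example the one with argument in $[0,\pi)$. Let $G$ be the matrix with $i$-th row
\[
	s_i\cdot(1,\mu_i,\dots,\mu_i^{n-1}).
\]
Since the $\mu_i$ are roots of $p$, the second assertion holds with $C$ the companion matrix of $p$.

We have $G^\top G=(c_{j+k})_{0\leq j,k<n}$, where $c_m:=\sum_i\mu_i^m/\de_i$. Partial fractions and the geometric series give, at each point of $\T$,
\[
	\frac1p=\sum_{i=1}^n\frac1{\de_i(t-\mu_i)}=\sum_{m\geq0}c_mt^{-m-1}.
\]
As $p$ is monic, the expansion of $1/p$ in powers of $t^{-1}$ begins with $t^{-n}$ and has coefficients in $\C[z]$. Hence all $c_m$ lie in $\C[z]$, with $c_m=0$ for $m<n-1$ and $c_{n-1}=1$. Thus $G^\top G$ is a matrix over $\C[z]$ with ones on the antidiagonal and zeros above it. Its determinant is $\pm1$.
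\end{proof}

\section{Orthogonal Complements and Real Bases}\label{sec:complements}

The next proposition is the heart of the proof. Note that its hypothesis involves the transpose of $G$, not the conjugate transpose.

\begin{prop}\label{prop:orthogonal}
Let $G\colon\T\to\Mat_n\C$ and $\La\colon\T\to\Sym_n\R$ be bounded and measurable. Suppose that
\[
	G^\top G\in\GL_n\C[z]\qquad\text{and}\qquad z^d\La G=GC
\]
for some integer $d\geq0$ and some $C\in\Mat_n\C[z]$. Then there are $U\colon\T\to\Mat_n\R$ and $N\in\Sym_n\cT_d$ such that $U^\top U=I_n$ and $U^\top\La U=N$ almost everywhere.
\end{prop}
\begin{proof}
Put $S:=G^\top G$. The inverse $G^{-1}=S^{-1}G^\top$ is bounded, so $G$ is an invertible operator on $L^2$. Hence $V:=GH^2$ is closed, and $zV=GzH^2$ is a closed subspace of codimension $n$ in $V$.

Let $\overline V$ be the closed subspace consisting of the complex conjugates of elements of $V$. For $w\in L^2$ and $h\in H^2$ we have $\langle Gw,\overline{Gh}\rangle=\int h^\top Sw$. By \eqref{eq:hardy}, and because both $S$ and $S^{-1}$ map $zH^2$ into itself,
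\[
	Gw\perp\overline V\iff Sw\in zH^2\iff w\in zH^2.
\]
This says that $\overline V^\perp=zV$, and therefore $(zV)^\perp=\overline V$. So the orthogonal complement of $zV$ in $V$, which has dimension $n$, equals $V\cap\overline V$. This space contains the real and imaginary parts of its elements. By Gram-Schmidt it has an orthonormal basis $u_1,\dots,u_n$ of $\R^n$-valued functions, and these satisfy
\begin{equation}\label{eq:perp}
	\int u_i^\top v=0\quad\text{for all }v\in zV.
\end{equation}
Let $U$ be the matrix with columns $u_1,\dots,u_n$. The entries $u_i^\top u_j$ of $U^\top U$ and $u_i^\top\La u_j$ of $U^\top\La U$ are real valued and integrable, so fact (b) of Section~\ref{sec:prelim} is available for them.

For $k>0$ we may take $v=z^ku_j$ in \eqref{eq:perp}. Hence $u_i^\top u_j$ is constant almost everywhere. The constant is its integral $\langle u_j,u_i\rangle$, so $U^\top U=I_n$ almost everywhere.

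Since $z^d\La V=GCH^2\subseteq V$, we may also take $v=z^k\La u_j$ in \eqref{eq:perp} for $k>d$. Hence each entry of the symmetric matrix $U^\top\La U$ agrees almost everywhere with an element of $\cT_d$.
\end{proof}

\section{Real Rooted Polynomials on the Circle}\label{sec:circle}

We now prove the trigonometric form of Theorem~\ref{thm:main}. Multiple roots are separated as in \cite{Nui68}.

\begin{lem}[Nuij]\label{lem:nuij}
Let $q\in\R[t]$ be monic of degree $n$ with only real roots, and let $\ep>0$. Then $(1+\ep\partial_t)^{n-1}q$ has $n$ distinct real roots.
\end{lem}
\begin{proof}
Let $r_1<\dots<r_k$ be the roots of $q$ and $m_1,\dots,m_k$ their multiplicities. The polynomial $q+\ep q'$ vanishes to order $m_j-1$ at $r_j$. Moreover
\[
	\frac{q+\ep q'}{q}=1+\ep\sum_j\frac{m_j}{t-r_j}
\]
changes sign on each of the $k$ intervals $(-\infty,r_1),(r_1,r_2),\dots,(r_{k-1},r_k)$. This accounts for all $n$ roots of $q+\ep q'$. So they are real and the $k$ new ones are simple. Each application of $1+\ep\partial_t$ thus lowers the largest multiplicity, until it equals one.
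\end{proof}

\begin{prop}\label{prop:circle}
Let $g=t^n+b_1t^{n-1}+\dots+b_n$ with $b_k\in\cT_{kd}$ have only real roots at each point of $\T$. Then $g=\det(tI_n-N)$ for some $N\in\Sym_n\cT_d$.
\end{prop}
\begin{proof}
Suppose first that the roots are simple at each point. In increasing order they are continuous functions $\la_1<\dots<\la_n$ on $\T$. The functions $\mu_i:=z^d\la_i$ are the roots of
\[
	p:=t^n+\sum_{k=1}^nz^{kd}b_kt^{n-k}\in\C[z,t].
\]
By Lemma~\ref{lem:vandermonde} we can apply Proposition~\ref{prop:orthogonal} to $\La:=\diag(\la_1,\dots,\la_n)$. We obtain $N\in\Sym_n\cT_d$ that is similar to $\La$ almost everywhere. So $g=\det(tI_n-N)$ holds almost everywhere on $\T$, and by continuity everywhere.

In general consider $g_\ep:=(1+\ep\partial_t)^{n-1}g$ for $0<\ep\leq1$. Its coefficient of $t^{n-k}$ is a real linear combination of $1,b_1,\dots,b_k$, so it lies in $\cT_{kd}$. By Lemma~\ref{lem:nuij} and the first case, $g_\ep=\det(tI_n-N_\ep)$ for some $N_\ep\in\Sym_n\cT_d$. The coefficients of $g_\ep$ are uniformly bounded and tend to those of $g$ as $\ep\to0$. By \eqref{eq:trace} the $N_\ep$ form a bounded subset of the finite-dimensional space $\Sym_n\cT_d$. Along some sequence $\ep\to0$ they converge, and the limit $N$ has characteristic polynomial $g$.
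\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $f=t^n+a_1t^{n-1}+\dots+a_n\in R[x,t]$ be real rooted. Choose an integer $d\geq0$ with $\deg a_k\leq2kd$ for all $k$.

First let $R=\R$. We identify $\R$ with $\T\setminus\{1\}$ through $z=(x-\ii)/(x+\ii)$. For $|k|\leq m$ we have
\[
	(1+x^2)^mz^k=(x-\ii)^{m+k}(x+\ii)^{m-k}.
\]
So multiplication by $(1+x^2)^m$ is an injective linear map from $\cT_m$ to the space of real polynomials in $x$ of degree at most $2m$. Both spaces have dimension $2m+1$, hence the map is bijective. In particular $a_k=(1+x^2)^{kd}b_k$ with $b_k\in\cT_{kd}$.

Put $g:=t^n+b_1t^{n-1}+\dots+b_n$. For $z\neq1$ the roots of $g$ are those of $f$ divided by $(1+x^2)^d$, so they are real. By continuity they are also real for $z=1$. Proposition~\ref{prop:circle} gives $N\in\Sym_n\cT_d$ with characteristic polynomial $g$. Then
\[
	M:=(1+x^2)^dN\in\Sym_n\R[x]
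\]
has characteristic polynomial $f$, and its entries have degree at most $2d$.

Now fix $n$ and $d$. We have shown over $\R$ that each real rooted $f$ of degree $n$ in $t$ with $\deg a_k\leq2kd$ has a symmetric spectral representation with entries of degree at most $2d$. Only a fixed finite number of coefficients is involved, so this is a first order sentence in the language of ordered fields. By Tarski's Transfer Principle, such a sentence holds in every real closed field if it holds in $\R$; see \cite[Chapter~5]{BCR98}. This proves Theorem~\ref{thm:main}.\qed

\section{Degree Bounds and Hyperbolic Forms}\label{sec:degree}

Theorem~\ref{thm:hv} is deduced as in \cite[Section~6]{Han17}. The degree bound obtained there by valuation theory can be read off from \eqref{eq:trace}.

\begin{lem}\label{lem:degree}
Let $M\in\Sym_nR[x]$ have characteristic polynomial $t^n+a_1t^{n-1}+\dots+a_n$ with $\deg a_k\leq kd$ for all $k$. Then the entries of $M$ have degree at most $d$.
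\end{lem}
\begin{proof}
The right hand side of \eqref{eq:trace} has degree at most $2d$. The nonzero squares on the left have positive leading coefficients, which cannot cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hv}]
Let $F$ be the form. Choose coordinates in which $e=(0,0,1)$, and let $c>0$ satisfy $c^n=F(e)$. The polynomial $f:=c^{-n}F(x,1,t)$ is real rooted and has total degree $n$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:degree} it is the characteristic polynomial of $xM_1+M_2$ for some $M_1,M_2\in\Sym_nR$. Thus $F$ is the determinant of $c(x_3I_n-x_1M_1-x_2M_2)$, whose value at $e$ is $cI_n$.
\end{proof}

\section{Comparison with the Hermitian Construction}\label{sec:hermitian}

To see what the square roots $s_i$ contribute, let $g$ be as in Proposition~\ref{prop:circle} with simple roots, and take for $G$ the unscaled Vandermonde matrix of the $\mu_i$. The space $V=GH^2$ is still closed and stable under $z$ and $z^d\La$. An orthonormal basis of the complement of $zV$ in $V$ now forms a unitary matrix function $U$, and $U^*\La U$ is a Hermitian spectral representation of $g$ by trigonometric polynomials.

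In this situation $Q:=U^*G$ has no negative Fourier coefficients and satisfies
\[
	Q^*Q=G^*G\qquad\text{and}\qquad U^*\La U=QCQ^{-1}.
\]
Up to conjugation by $\diag(1,z^d,\dots,z^{(n-1)d})$, the matrix $G^*G$ is the Hermite matrix $(\sum_i\la_i^{j+k})_{0\leq j,k<n}$ of $g$. So one conjugates a companion matrix by an analytic factor of a positive definite matrix polynomial, which is the mechanism of \cite{GKVW16}. Scaling the rows of $G$ by the $s_i$ keeps the stability of $V$ and adds the relation $(zV)^\perp=\overline V$. This relation is what allows $U$ to be chosen real.

\end{document}
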